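\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{{\cal C}}
\newcommand{\Wc}{W_{\rm cov}}

\begin{document}

\begin{center}
{\Large\bf Exact form of the exceptional conformal anomaly\\[2mm]
for null polygonal Wilson loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\centerline{\bf Abstract}
\vspace{3mm}
\noindent
A null polygonal Wilson loop in ${\cal N}=4$ SYM acquires an extra anomaly when the
critical light cone of a conformal map cuts its edges. This anomaly was known for the
tetragon at leading order in weak and strong coupling, and was proposed to be a new
function of the coupling. With the long distance regulator removed last, we derive it to
all orders and for any number of edges. For $n$ cuts it equals $-n\pi^2f(\lambda)/8$,
where $f$ is the cusp anomalous dimension. This follows from a closed formula for null
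polygons in conformally flat metrics, including $\mathbb R\times S^3$ at finite radius.
We confirm the formula by independent calculations at one loop and at strong coupling. The
earlier mismatch between weak and strong coupling is traced to two limits which do not
commute at one loop.

\section{Introduction}

A conformal map which sends part of a contour to infinity can change the value of a Wilson
loop in ${\cal N}=4$ super Yang-Mills theory. For smooth Euclidean contours this was
explained by Drukker and Gross \cite{DG}. In Minkowski space the points sent to infinity
form a critical light cone, and Dorn \cite{Dorn} studied null polygons cut by such a cone.
He split the change of $\log W$ into a covariant part, due to the new values of the
Mandelstam variables, and an exceptional anomaly $\C_n$, with $n$ the number of cuts. For
the tetragon he obtained
\beq
\C_2=-\frac{\lambda}{16}\quad(\lambda\to0)~,\qquad
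\C_n=-\frac{n\pi}{8}\sqrt\lambda\quad(\lambda\to\infty)~.\label{old}
\eeq
He conjectured the same values for higher polygons, concluded that $\C_2$ is a new
universal function, and asked whether it occurs elsewhere.

The obvious candidate is the cusp anomalous dimension $f(\lambda)$, which governs the
anomalous Ward identity of Drummond, Henn, Korchemsky and Sokatchev \cite{DHKS}. It
behaves as $\lambda/(2\pi^2)$ at weak and as $\sqrt\lambda/\pi$ at strong coupling. By
\eqref{old} the ratio $\C_2/f$ would then be $-\pi^2/8$ at one end and $-\pi^2/4$ at the
other, which seems to exclude a simple relation.

However, the image of a cut polygon is infinitely extended and needs a long distance
regulator. We put the theory on $\mathbb R\times S^3$ with radius $R$. There the image is
an ordinary closed contour and its Wilson loop is gauge invariant. We remove the UV
regulator at finite $R$ and then send $R\to\infty$. The limiting geometry consists of
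adjacent copies of Minkowski space, as in the strong coupling part of \cite{Dorn}. Other
smoothings of this geometry give the same limit. With this definition we find
\beq
\C_n=-\frac{\pi^2}{8}\,n\,f(\lambda)\label{main}
\eeq
for every null polygon with space-like diagonals. This reproduces the second value in
\eqref{old} and is twice the first. We recover the first value too, by reversing the two
limits and discarding a term which then diverges.

Our tool is the response of the Wilson loop to an arbitrary Weyl rescaling of the metric.
The closest earlier result is in \cite{DHKS}. There the poles of one Lagrangian insertion,
which give the linearised response, were computed at one loop. At higher loops they
contain functions $\Upsilon^{(l)}$, of which only the two lowest moments enter the Ward
identity. We determine the full contribution of these functions and the nonlinear
response. The picture of $f$ as a density on a two-dimensional surface \cite{AMspin,ES1}
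and the study of null Wilson lines in plane waves \cite{KT} are also related to what
follows.

Section 2 contains the all-order derivation. Like that of the Ward identity, it rests on
exponentiation and power counting in perturbation theory. Section 3 is a direct one-loop
calculation, which also explains the first number in \eqref{old}. Section 4 treats all
polygons at strong coupling. Neither of these two calculations uses the all-order
argument. Two appendices supply the remaining details.

\section{Anomaly to all orders}

We use signature $(+,-,-,-)$. The polygon has vertices $x_1,\dots,x_m$ and finite null
edges $x_j+u\,p_j$, with $p_j=x_{j+1}-x_j$ and $0\le u\le1$. We assume
$x_{jk}^2=(x_j-x_k)^2<0$ for non-adjacent vertices and put $s_j=-x_{j-1,j+1}^2$. For the
functions $\Omega,\sigma,h$ below, an index $j$ denotes the value at $x_j$.

A special conformal transformation acts as
\beq
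x'=\frac{x+c\,x^2}{\Omega(x)}~,\quad \Omega=1+2cx+c^2x^2~,\quad
dx'^2=\frac{dx^2}{\Omega^2}~,\quad x'^2_{jk}=\frac{x_{jk}^2}{\Omega_j\Omega_k}~.
\label{sct}
\eeq
Its critical light cone is $\Omega=0$. Since $p_j^2=0$, we have
$\Omega=(1-u)\Omega_j+u\,\Omega_{j+1}$ on edge $j$. This edge is therefore cut if and only
if $\Omega_j\Omega_{j+1}<0$.

We keep the contour fixed and transform the metric. Let $W[\sigma]$ be the Wilson loop in
the conformal vacuum of the metric $e^{2\sigma(x)}dx^2$, with smooth $\sigma$. The loop
for the image polygon corresponds to $\sigma\to-\log|\Omega|$. We regularise by
dimensional reduction to $4-2\epsilon$ dimensions, $\epsilon>0$, and omit terms which
vanish with $\epsilon$.

We need two results for flat space \cite{KK,DHKS}. The first is the form of the poles,
\beq
\log W[0]=-\sum_{l\geq1}\lambda^l\sum_j(\mu^2s_j)^{l\epsilon}
\Big(\frac{f_l}{8l^2\epsilon^2}+\frac{G_l}{4l\epsilon}\Big)+\mbox{finite}~.\label{flat}
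\eeq
Here $f=\sum f_l\lambda^l$ is $2\Gamma_{\rm cusp}$ of \cite{DHKS}, and
$G=\sum G_l\lambda^l$ is the collinear anomalous dimension. The second is the Ward
identity. For an infinitesimal conformal transformation with Weyl factor $\delta\sigma$ it
reads
\beq
\delta\log W=-\sum_jK_j\,\delta\sigma_j~,\qquad
K_j=\sum_l\frac{f_l\lambda^l}{4l\epsilon}+\frac f4\log(\mu^2s_j)+\frac G2~.\label{ward}
\eeq
Along a path of transformations whose critical cones miss the polygon, $\log s_j$ is
shifted by $\sigma_{j-1}+\sigma_{j+1}$. Integration of \eqref{ward} then gives
$W[\sigma]=\Wc[\sigma]$, where
\beq
\log\Wc[\sigma]:=\log W[0]-\sum_j\Big(K_j\sigma_j+\frac f4\,\sigma_j\sigma_{j+1}\Big)~.
\label{cov}
\eeq
We use \eqref{cov} as the definition of the covariant term for any $\sigma$. It is the BDS
expression \cite{BDS} plus the remainder function, with $x_{jk}^2$ replaced by
$e^{\sigma_j+\sigma_k}x_{jk}^2$. For $\sigma=-\log|\Omega|$ it depends on the absolute
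values of the new Mandelstam variables.\footnote{This is the choice made at strong
coupling in \cite{Dorn}. The one-loop calculation there is done within a single copy of
Minkowski space. It produces a phase in the pole term, which is assigned to the covariant
term and does not enter $\C_2$.} Our aim is to compute
\beq
\C[\sigma]:=\log W[\sigma]-\log\Wc[\sigma]~.
\eeq

Rescale the scalars and fermions with their four-dimensional Weyl weights, leaving the
gauge field and the loop operator untouched. The Lagrangian is then the flat one times
$e^{-2\epsilon\sigma}$, up to terms with ${\rm tr}\,\phi^2$ discussed below. Thus we deal
with flat space and the local coupling
\beq
\lambda(x)=\lambda\,e^{J(x)}~,\qquad J=2\epsilon\sigma~.\label{J}
\eeq
Since $J$ is of order $\epsilon$, only the poles of $\log W$ at fixed smooth $J$ are
needed.

For constant coupling, $\log W$ is a sum of webs in which subdivergences cancel. One pole
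arises when a whole web approaches an edge, and a second when it also approaches an end
point of that edge \cite{KK,DHKS,ES1,ES2}. In section 3.4 of \cite{DHKS} this is applied
to one insertion of the Lagrangian. We need it for any number of insertions, and so go
through the places where $J$ could matter.

{\it (i) Exponentiation.} The insertions are colour singlets and do not affect it. Being
smooth, $J$ creates no new singular regions and does not worsen the power counting in the
old ones.

{\it (ii) Subdivergences away from the contour.} Those without derivatives of $J$ cancel
because the beta function vanishes. Those with derivatives multiply operators of dimension
less than four. The identity drops out of the normalised expectation value, and gauge,
$SO(6)$ and $CP$ invariance leave only ${\rm tr}\,\phi^2$. Its coefficient includes the
curvature coupling of the scalars and is fixed by Weyl invariance of the bulk theory at
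$\epsilon=0$. What remains for $J=2\epsilon\sigma$ is the renormalised operator times a
coefficient of order $\epsilon$. This operator has classical dimension and twist two, so
its integral converges at the contour, and it drops out.

{\it (iii) The region near an edge.} Let $x^+$ run along the edge. The singular region is
$x_\perp\sim\rho$, $x^-\sim\rho^2$, $\rho\to0$. The divergence is logarithmic, so $J$ may
be replaced by $J(x^+,0,0)$. Fields at a scale $\rho_1$ see those at $\rho_2\gg\rho_1$, up
to powers of $\rho_1/\rho_2$, only through the twist zero component $A_+(x^+,0,0)$. This
component is removed by a gauge transformation. Hence the two scales factorise in $W$ and
do not couple in $\log W$. The argument uses only gauge invariance, which holds for any
$J$. At $l$ loops a single integral $\int d\rho\,\rho^{2l\epsilon-1}$ is left, giving a
simple pole.

In this region the adjacent edges become half-lines in the planes of constant $x^+$
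through the two vertices, and the rest of the polygon is scaled away. A coupling which
depends only on $x^+$ does not excite the light-front vacuum, so only the values of $J$
between these planes matter. No Lorentz invariant can be formed from the single null
vector $p_j$. The residue is therefore a functional of $u\mapsto J(x_j+up_j)$ which is the
same for all edges of all polygons.

{\it (iv) The region near a vertex.} Here $J$ may be replaced by $J(x_j)$. We get the
double pole of \eqref{flat} with coupling $\lambda e^{J(x_j)}$.

Altogether, order by order in $\lambda$ and $J$,
\beq
\log W=\sum_l\lambda^l\sum_j\Big(-\frac{f_l\,e^{lJ(x_j)}(\mu^2s_j)^{l\epsilon}}
{8l^2\epsilon^2}+\frac1\epsilon\,\gamma_l\big[J(x_j+up_j)\big]\Big)+\mbox{finite}~.
\label{poles}
\eeq
The functionals $\gamma_l$ are nonlinear, and we compute $\gamma_1$ in section 3. But
after inserting \eqref{J} only their linear parts survive, and the finite term loses its
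dependence on $\sigma$. Expanding the double pole we obtain
\beq
\log W[\sigma]=\log W[0]-\sum_j\Big(K_j\sigma_j+\frac f4\sigma_j^2\Big)+\sum_jD_j[\sigma]~.
\label{lin}
\eeq
Here $D_j[\sigma]=D[\sigma(x_j+up_j)]$, with a single distribution $D$ on $[0,1]$ which
depends only on the coupling. We have split off the term with $G$ from $D$ to complete
$K_j$.

The Ward identity now fixes $\sum_jD_j$. Comparison of \eqref{lin} with \eqref{cov} shows
that, for finite conformal transformations close to the identity,
\beq
\sum_jD_j[\sigma]=\frac f8\sum_j(\sigma_{j+1}-\sigma_j)^2~.\label{match}
\eeq
To write the right hand side as a linear functional of $\sigma$, define
\beq
E[\varphi]:=\int_0^1du\,\Big(\frac{\varphi(u)-\varphi(0)}{u}
+\frac{\varphi(u)-\varphi(1)}{1-u}\Big)~,\qquad E_j[\sigma]:=E[\sigma(x_j+up_j)]~.
\eeq
It annihilates constants and obeys
\beq
E[\log(1-u+uq)]=\frac12\log^2q~,\qquad q\in\mathbb C\setminus(-\infty,0]~.\label{basic}
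\eeq
Since $e^{-\sigma}$ is affine on each edge, $D=-\frac f4E$ solves \eqref{match}. In
appendix A we prove \eqref{basic} and show that every solution has the same sum over
edges.\footnote{In the notation of eqs.~(36) and (41) of \cite{DHKS}, this says that
$\Upsilon^{(l)}=\frac12\Gamma^{(l)}_{\rm cusp}\Upsilon^{(1)}$ after summation over the
vertices.} Subtracting \eqref{cov} from \eqref{lin}, we arrive at
\beq
\C[\sigma]=-\frac{f(\lambda)}4\sum_{j=1}^m
\Big(E_j[\sigma]+\frac12(\sigma_{j+1}-\sigma_j)^2\Big)~.\label{weyl}
\eeq
This holds for any smooth Weyl factor. Neither $G$ nor the remainder function appears, and
we have not used the planar limit.

We apply \eqref{weyl} to $\mathbb R\times S^3$. With the usual coordinates
$x'^0\pm|\vec x\,'|=2R\tan\frac{\tau\pm\chi}2$ one has
\beq
\omega:=1+\frac{ix'^0}{R}-\frac{x'^2}{4R^2}
=\frac{e^{i\tau}}{\cos\frac{\tau+\chi}2\cos\frac{\tau-\chi}2}~,\qquad
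\frac{dx'^2}{|\omega|^2}=R^2(d\tau^2-ds^2_{S^3})~.
\eeq
By \eqref{sct} this metric equals $dx^2/|\Omega_R|^2$, where
\beq
\Omega_R=\omega\,\Omega=\Omega-\frac{x^2}{4R^2}+\frac iR\,(x^0+c^0x^2)~.\label{OR}
\eeq
Note that $\Omega_R$ is just $\Omega$ with $c$ replaced by the complex vector
$c_R=c+\frac{i}{2R}(1,\vec0)$. It has no real zeros. For $x^2\ne0$ it equals
$x^2(c_R+x/x^2)^2$, and a vector with time-like imaginary part is never null. For $x^2=0$
its imaginary part vanishes only at $x=0$, where $\Omega_R=1$. Thus
$\sigma=-{\rm Re}\log\Omega_R$ is smooth, and the continuous phase of $\Omega_R$ is the
global time $\tau$.

On each edge $\Omega_R$ is again affine. We can use \eqref{basic} with
$\log q=-(\sigma_{j+1}-\sigma_j)\pm i\theta_j$, where
$\theta_j=|\tau(x_{j+1})-\tau(x_j)|$ is the angle which the edge traverses on $S^3$. The
real part gives
\beq
E_j[\sigma]=-\frac12(\sigma_{j+1}-\sigma_j)^2+\frac12\theta_j^2~.\label{Etheta}
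\eeq
Hence, at any radius,
\beq
\log W_{\mathbb R\times S^3}=\log\Wc-\frac{f(\lambda)}8\sum_{j=1}^m\theta_j^2~.\label{cyl}
\eeq
In $\Wc$ the role of $-x_{jk}^2$ is played by $2R^2(\cos\tau_{jk}-\cos\chi_{jk})$, with
$\tau_{jk}$ the time difference and $\chi_{jk}$ the angle between the two vertices.

Finally let $R\to\infty$, with no vertex on the critical cone. Then
$q\to\Omega_{j+1}/\Omega_j$, so $\theta_j\to\pi$ for a cut edge and $\theta_j\to0$
otherwise. This gives the result announced in \eqref{main},
$$\C_n=-\frac{\pi^2}{8}\,n\,f(\lambda)~.$$
The choice of the sphere is inessential. By \eqref{weyl}, we get the same limit from any
family of smooth Weyl factors which tends to $-\log|\Omega|$ in $L^1$ on the contour and
in $C^1$ near the vertices.

Formula \eqref{cyl} also covers vertices or whole edges lying on the critical cone, which
were left open in \cite{Dorn}. On the cone $x+cx^2$ is null and vanishes only at the tip.
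Away from the tip the phase of \eqref{OR} thus tends to $\pm\pi/2$ there. Suppose that the
polygon avoids the tip, that $n$ edges are cut in their interior, and that $n'$ edges have
exactly one end point on the cone. Then
\beq
\C=-\frac{\pi^2}8\Big(n+\frac{n'}4\Big)f(\lambda)~,\label{degenerate}
\eeq
and edges contained in the cone contribute nothing. In this case $\Wc$ has to be
subtracted before the limit, since vertices move to infinity. The convergence criterion
above fails at these vertices, so \eqref{degenerate} refers specifically to the sphere as
regulator.

\section{Anomaly at one loop}

We now keep both regulators finite. This can be done in closed form for $c^2=0$, when the
critical cone is the null plane $z:=1+2cx=0$. Let $\sigma$ be any smooth function of $z$
and put $h=e^{J/2}=e^{\epsilon\sigma}$. We set $\mu=1$, assume $cp_j\neq0$, and write
$a=\frac{\lambda}{8\pi^2}\pi^\epsilon\Gamma(1-\epsilon)$ in the planar limit.

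The quadratic action is proportional to $\int h^{-2}F^2$. As is known from gauge theories
with null-dependent coupling \cite{null}, $h$ can be removed in the gauge $c\cdot A=0$.
Put $A=hB$ and $k=\partial\log h$, which is parallel to $c$. Since
$k^2=k\cdot B=\partial\cdot k=0$, the difference $h^{-2}F_A^2-F_B^2=2k\cdot\partial B^2$
is a total derivative. Thus $B$ has the ordinary light-cone gauge propagator. With
$\Delta=x-y$ it is proportional to
\beq
-\eta_{\mu\nu}(-\Delta^2)^{\epsilon-1}
-(c_\mu\partial_\nu+c_\nu\partial_\mu)\frac{(-\Delta^2)^\epsilon}{2\epsilon\;c\Delta}~.
\eeq
The inversion of $c\cdot\partial$ allows an additional term
$c_\mu c_\nu\,\varphi(c\Delta)$, which drops out for closed contours. No two points of the
polygon are time-like separated. We therefore need only the symmetric part of the Wightman
function, in which $1/c\Delta$ is a principal value. After a partial integration along the
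contour, with $z=z(x)$, $w=z(y)$ and $h'=dh/dz$,
\beq
\log W=\frac a2\oint\!\!\oint dx\cdot dy\,\frac{h(z)h(w)}{(-\Delta^2)^{1-\epsilon}}
-\frac a{2\epsilon}\oint\!\!\oint dz\,dw\,\frac{h'(z)h(w)}{z-w}\,(-\Delta^2)^\epsilon~.
\label{one}
\eeq
Its poles at fixed $h$ are extracted in appendix B. The result is
\beq
\log W=-\frac a2\sum_j\Big(\frac{h_j^2s_j^\epsilon}{\epsilon^2}
+\frac{E_j[h^2]}\epsilon+\frac{H_j}{2\epsilon}\Big)+\mbox{finite}~,\label{onepoles}
\eeq
\beq
H_j=\int_{I_j\times I_j}dz\,dw\,\Big(\frac{h(z)-h(w)}{z-w}\Big)^2~,
\eeq
where $I_j$ is the range of $z$ on edge $j$. This confirms \eqref{poles} at one loop, to
all orders in $J$. For $h=e^{\epsilon\sigma}$ with smooth $\sigma$ we have
$E_j[h^2]=2\epsilon E_j[\sigma]+{\cal O}(\epsilon^2)$ and $H_j={\cal O}(\epsilon^2)$. We
recover \eqref{weyl} with $f=4a$, and each cut contributes $-\pi^2a/2=-\lambda/16$.

To study the opposite order of limits, take
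\beq
\sigma=-\frac12\log(z^2+\delta^2)~,\qquad h=(z^2+\delta^2)^{-\epsilon/2}~,
\eeq
so that $1/\delta$ plays the role of $R$. Let $\delta\to0$ at fixed $0<\epsilon<1/2$. For
a cut edge, appendix B gives
\beq
H_j=\pi^2\epsilon\,\Big[\big(1+{\cal O}(\epsilon)\big)\,\delta^{-2\epsilon}
-\big(1+{\cal O}(\epsilon)\big)\Big]+o(1)~.\label{H}
\eeq
Each of the two terms is of order $\epsilon$, and so each survives the pole in
\eqref{onepoles}. No other term is sensitive to the order of limits. Up to
${\cal O}(\epsilon)$ in the two coefficients, we find for any polygon
\beq
\log W-\log\Wc=-\frac{n\lambda}{32}-\frac{n\lambda}{32}\,\delta^{-2\epsilon}+o(1)~.
\label{orders}
\eeq
Taking $\epsilon\to0$ first gives $-n\lambda/16$, in agreement with \eqref{main}. For
$\epsilon>0$, as required by the UV divergences, the limit $\delta\to0$ does not exist. If
it is defined by continuation from $\epsilon<0$, the second term is discarded and
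$-n\lambda/32$ remains. This is the rule by which the long distance divergences of the
cusp diagrams were treated in \cite{Dorn}. For $n=2$ it gives precisely the first value in
\eqref{old}.

The two prescriptions thus differ by a contribution from the points at infinity
themselves. The anomaly of \cite{DG} is entirely of that kind, since the smooth loops
considered there have no poles and do not respond to smooth Weyl factors. In contrast,
\eqref{main} is present already at finite $R$ in the form \eqref{cyl}.

\section{Anomaly at strong coupling}

At strong coupling $\log W=-\frac{\sqrt\lambda}{2\pi}{\cal A}$, with ${\cal A}$ the area
of the minimal surface in $AdS_5$ ending on the polygon \cite{AM}. In Poincar\'e
coordinates $(r,x)$, the cut-off belonging to the boundary metric $e^{2\sigma}dx^2$ is
$r\,e^{\sigma(x)}>r_c$. The surface itself does not depend on $\sigma$, so we need only
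its asymptotic form.

This form is known for all $m$ \cite{AMoct,AGM,Yang}. Let $Y$ be the embedding vector. Let
$P_j$ be the null vectors representing the vertices, normalised so that the component
which gives $1/r$ for $Y$ equals one. Outside a compact set the surface is covered by $m$
charts $(\xi_j,\eta_j)$, one for each edge, in which
\beq
Y=e^{\xi_j}P_j+e^{\eta_j}P_{j+1}+\dots~,\qquad
d{\cal A}=\frac12\,d\xi_j\,d\eta_j+\dots~.\label{asym}
\eeq
The relative corrections, and their derivatives, decay exponentially with the distance
from the compact set. Near the vertex $x_j$ two charts are related by
\beq
\eta_{j-1}=\xi_j~,\qquad \xi_{j-1}+\eta_j=-\log(2s_j)~.\label{glue}
\eeq
See eqs.~(17)--(23) of \cite{Yang}. We have fixed the factor 2 from the explicit tetragon,
and it will not affect $\C$.

Choose constants with $\xi^0_{j-1}+\eta^0_j=-\log(2s_j)$. Outside a compact set, the
sectors $\xi_j>\xi_j^0$, $\eta_j>\eta_j^0$ then cover the surface without overlap. No
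common origin of the charts is required, so the argument includes the case where $m$ is a
multiple of four.

In sector $j$ put $e^{\xi_j}=(1-u)e^\rho$ and $e^{\eta_j}=u\,e^\rho$. By \eqref{asym},
asymptotically,
\beq
r=e^{-\rho}~,\qquad x=x_j+u\,p_j~,\qquad d{\cal A}=\frac{d\rho\,du}{2u(1-u)}~.
\eeq
With $\ell=-\log r_c$, the area of the sector is, up to a constant independent of
$\sigma$,
\beq
\frac12\int_0^1\frac{du}{u(1-u)}\Big[\ell+\sigma(x_j+up_j)
-\max\big(\xi_j^0-\log(1-u),\,\eta_j^0-\log u\big)\Big]_++o(1)~.\label{sector}
\eeq
Here $[\,\cdot\,]_+$ is the positive part. The corrections to \eqref{asym} do not affect
the dependence on $\sigma$, because two cut-offs differ by a region of area
${\cal O}(\ell)$ located at $\rho>\ell-{\rm const}$.

Now subtract the value at $\sigma=0$. For $u<1/2$ the integrand of \eqref{sector} is
supported on $-\log u<\ell+\sigma_j-\eta_j^0+o(1)$. This half therefore contributes
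$$\frac12\Big(\int_0^{1/2}\frac{\sigma-\sigma_j}{u(1-u)}\,du
+\sigma_j(\ell-\eta_j^0)+\frac12\sigma_j^2\Big)+o(1)~.$$
The other half gives the analogous expression with $\sigma_{j+1}$ and $\xi_j^0$. The two
integrals add up to $E_j[\sigma]$. Summing over the sectors we get
\beq
{\cal A}[\sigma]-{\cal A}[0]=\frac12\sum_j\Big(\sigma_j\log\frac{2s_j}{r_c^2}
+\sigma_j^2+E_j[\sigma]\Big)+o(1)~.\label{area}
\eeq
Multiplied by $-\sqrt\lambda/(2\pi)$, this is \eqref{lin} with $f=\sqrt\lambda/\pi$,
$D=-\frac f4E$ and $K_j=\frac f4\log(2s_j/r_c^2)$. Hence \eqref{weyl}, \eqref{cyl} and
\eqref{main} hold at strong coupling for every $m$.

As a check of \eqref{cyl} at finite radius, take the tetragon surface \cite{AM}
$$(Y_0,Y_{0'},Y_1,Y_2)=(\cosh\xi,\cosh\eta,\sinh\xi,\sinh\eta)/\sqrt2~.$$
On $\mathbb R\times S^3$ it has $\theta_j=\pi/2$, and both squared diagonals in $\Wc$
equal $4R^2$. The cut-off $Y_0^2+Y_{0'}^2<R^2/r_c^2$ becomes
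$e^{2|\xi|}+e^{2|\eta|}<e^L$, with $L=\log(8R^2/r_c^2)$. Direct integration gives
${\cal A}=L^2/2-\pi^2/12$. The covariant term is $L^2/2-\pi^2/3$ \cite{Dorn}. The
difference $\pi^2/4$ equals $\frac14\sum\theta_j^2$, as \eqref{cyl} requires.

Here we can also take the limits in the order of \cite{Dorn}. The cut-off is then
$|r'|>r_c$, with $r'=r/(\Omega-c^2r^2)$. Since $1/r'$ is linear in $Y$, at fixed $\rho$ we
have $r/r'=(1-u)\Omega_j+u\,\Omega_{j+1}$, up to corrections which are exponentially small
together with their $u$-derivative. On a cut edge this function has a simple zero. Around
it the integration region has an infinite spike, of width ${\cal O}(e^{\ell-\rho})$. The
corrections change this width only by an exponentially small relative amount. Therefore
\eqref{sector} and \eqref{area} remain valid with $\sigma=-\log|\Omega|$, whose
singularity is integrable. Using \eqref{Etheta} with $\theta_j=0$ or $\pi$, we find
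\beq
{\cal A}={\cal A}_{\rm cov}+n\,\frac{\pi^2}4+o(1)~.
\eeq
This is the formula conjectured in \cite{Dorn} for higher polygons. It also shows that,
with the radial cut-off, the two limits commute at order $\sqrt\lambda$.

\section{Conclusions}

The dependence of a null polygonal Wilson loop on the Weyl factor of a conformally flat
metric is given by \eqref{cov} and \eqref{weyl}. On $\mathbb R\times S^3$ each edge
contributes $-f\theta^2/8$ beyond the covariant term. An edge which passes through
infinity traverses the angle $\theta=\pi$, and this is the exceptional anomaly. It does
not depend on the number of edges or on the cross-ratios, and it involves no new function
of the coupling.

In the planar theory $f$ follows from the BES equation \cite{BES}. Its known expansions
\cite{BES,BKK} give
\beq
\C_2=-\frac{\pi^2}4f(\lambda)=\left\{
\begin{array}{ll}
-\dfrac\lambda8+\dfrac{\lambda^2}{384}-\dfrac{11\lambda^3}{92160}+\dots~,
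&\lambda\to0~,\\[4mm]
-\dfrac\pi4\Big(\sqrt\lambda-3\log2-\dfrac{\rm K}{\sqrt\lambda}+\dots\Big)~,
&\lambda\to\infty~,
\end{array}\right.
\eeq
with K Catalan's constant. The leading strong coupling term was derived directly in
section 4. The subleading ones come from continuing the all-order relation in $\lambda$.
The Euclidean anomaly of \cite{DG} is
$$-\log\frac{2I_1(\sqrt\lambda)}{\sqrt\lambda}
=-\frac\lambda8+\frac{\lambda^2}{384}-\frac{\lambda^3}{9216}+\dots~.$$
It agrees with $\C_2$ through two loops and differs at three.

The factor two between the two values of $\C_2/f$ implied by \eqref{old} is accounted for
by the second term in \eqref{orders}. We have not computed higher loops in the
prescription which discards this term, and we make no claim about them. We have used the
two UV regulators of \cite{Dorn}, dimensional and radial. It would be interesting to
examine others, and to extend \eqref{weyl} to metrics which are not conformally flat.

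\section*{Appendix A}

Both sides of \eqref{basic} are analytic in the cut $q$-plane and vanish at $q=1$. The
$q$-derivative of the left hand side is
$$\int_0^1\frac{du}{1-u}\Big(\frac1{1-u+uq}-\frac1q\Big)
=\frac{q-1}q\int_0^1\frac{du}{1-u+uq}=\frac{\log q}q~,$$
which proves the identity.

Now let $D$ be any solution of \eqref{match} and put $\tilde D=D+\frac f4E$. Then
$\sum_j\tilde D_j[\sigma]=0$ for all $\sigma=b-\log\Omega$ with small $b$ and $c$, where
$b$ describes a dilatation. Taking $c=0$ gives $\tilde D[1]=0$.

Choose a tetragon with affinely independent vertices. The map
$(b,c)\mapsto(\sigma_1,\dots,\sigma_4)$ has the surjective differential
$\delta\sigma_j=\delta b-2x_j\cdot\delta c$ at the origin. Hence the differences
$t_j=\sigma_j-\sigma_{j+1}$ take all small values with $\sum t_j=0$. The smooth function
$$\psi(t):=\tilde D\big[\log\big(1+(e^t-1)u\big)\big]$$
therefore satisfies $\psi(0)=0$ and $\sum_{j=1}^4\psi(t_j)=0$ for all such $t_j$. The
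choices $(t,-t,0,0)$ and $(t,t',-t-t',0)$ show that $\psi$ is odd and additive. Thus
$\psi(t)=\kappa t$, that is,
$$\tilde D[\log(1+vu)]=\kappa\log(1+v)$$
for small $v$. Expanding in $v$ gives $\tilde D[u^k]=\kappa$ for all $k\ge1$. Polynomials
are dense in $C^\infty[0,1]$, so $\tilde D[\varphi]=\kappa\,(\varphi(1)-\varphi(0))$. This
cancels in the sum over the edges of any closed polygon.

\section*{Appendix B}

Call the two terms in \eqref{one} $T_1$ and $T_2$. In $T_1$ a single edge gives zero, and
pairs of non-adjacent edges give finite integrals. For the two edges meeting at $x_j$,
measure the parameters $u,v$ from the vertex, so that $-\Delta^2=s_juv$. Their
contribution is
$$-\frac a2\,s_j^\epsilon\int_0^1du\,u^{\epsilon-1}h\int_0^1dv\,v^{\epsilon-1}h~.$$
Using $\int_0^1du\,u^{\epsilon-1}h=h_j/\epsilon+\int_0^1du\,u^{\epsilon-1}(h-h_j)$ and
regrouping by edges, we get
\beq
T_1=-\frac a2\sum_j\Big[\frac{h_j^2s_j^\epsilon}{\epsilon^2}
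+\frac1\epsilon\int_0^1du\Big(h_j\frac{h-h_j}u+h_{j+1}\frac{h-h_{j+1}}{1-u}\Big)\Big]
+\mbox{finite}~.\label{T1}
\eeq

In $T_2$ only pairs of different edges contribute, since $(-\Delta^2)^\epsilon=0$ on a
single edge. Write $(-\Delta^2)^\epsilon=1+\epsilon M$. At $\epsilon=0$ the kernel $M$ has
only logarithmic singularities, and its contribution is finite. For the term 1, the sum
over all pairs of edges vanishes, because $\oint dw\,h(w)/(z-w)=0$. The sum over different
edges is thus minus the sum over equal ones:
\beq
T_2=\frac a{2\epsilon}\sum_jN_j+\mbox{finite}~,\qquad
N_j=\int_{I_j\times I_j}dz\,dw\,\frac{h'(z)h(w)}{z-w}~.
\eeq
Insert $h'(z)h(w)=\frac12\partial_z\big[h(z)^2-(h(z)-h(w))^2\big]$. In the first part the
principal value integral over $w$ gives $\log\frac u{1-u}$. Integrating both parts by
parts in $z$ leads to
\beq
-2N_j=E_j[h^2]+H_j+\int_0^1du\Big(\frac{(h-h_j)^2}u+\frac{(h-h_{j+1})^2}{1-u}\Big)~.
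\label{N}
\eeq
Since $h_j(h-h_j)+\frac12(h-h_j)^2=\frac12(h^2-h_j^2)$, the sum of $T_1$ and $T_2$ is
\eqref{onepoles}.

We turn to \eqref{H}. For a cut edge, $z=0$ lies in the interior of $I_j$. Write $H_j$ as
the integral over the whole plane minus the integral $H_{\rm out}$ over the complement of
$I_j\times I_j$. For $0<\epsilon<1/2$ we may set $\delta=0$ in $H_{\rm out}$. Its
integrand is then homogeneous of degree $-2-2\epsilon$. In polar coordinates, with
$\varrho(\alpha)$ describing the boundary of the square,
\begin{align}
H_{\rm out}&=\frac1{2\epsilon}\int_0^{2\pi}d\alpha\;\varrho(\alpha)^{-2\epsilon}
\Big(\frac{|\cos\alpha|^{-\epsilon}-|\sin\alpha|^{-\epsilon}}{\cos\alpha-\sin\alpha}\Big)^2
\nonumber\\
&=\epsilon\int_{-\infty}^\infty\frac{\log^2|t|}{(1-t)^2}\,dt+{\cal O}(\epsilon^2)
=\pi^2\epsilon+{\cal O}(\epsilon^2)~.
\end{align}
Positive and negative $t$ contribute $2\pi^2/3$ and $\pi^2/3$ to the last integral.

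By scaling, the integral over the whole plane is $\delta^{-2\epsilon}$ times its value at
$\delta=1$. At $\delta=1$ the square contributes ${\cal O}(\epsilon^2)$. Outside the
square, replacing $(z^2+1)^{-\epsilon/2}$ by $|z|^{-\epsilon}$ changes the result by
$\epsilon^2$ times an integral which converges uniformly as $\epsilon\to0$. The value at
$\delta=1$ is therefore also $\pi^2\epsilon+{\cal O}(\epsilon^2)$, and \eqref{H} follows.

It remains to check the other terms for $\delta\to0$. In $T_1$, in $E_j[h^2]$ and in the
last integral of \eqref{N}, the singularities $|z|^{-\epsilon}$ and $|z|^{-2\epsilon}$ are
uniformly integrable for small $\epsilon$, so the limits commute. The finite part of $T_2$
becomes singular only at $z=w=0$, for a pair of cut edges. There $M$ is smooth, because
the two crossing points are space-like separated. Its value $M(0,0)$ multiplies an
integral of the type \eqref{N}, but without a factor $1/\epsilon$. This changes the two
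coefficients in \eqref{orders} only at order $\epsilon$. The remainder, with $M-M(0,0)$,
converges at $\delta=0$ as a principal value and carries a factor $\epsilon$ from $h'$.
This establishes \eqref{orders}.

\end{document}
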